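\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title[Singular-hyperbolic attractors have zero volume]
{An elementary proof that singular-hyperbolic attractors have zero volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alves, Ara\'ujo, Pacifico and Pinheiro proved that a singular-hyperbolic
attractor of a $3$-dimensional vector field with H\"older derivative has zero
volume, unless the flow is Anosov. We give a short proof which needs only
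Taylor's formula and the Lebesgue density theorem for ordinary balls. It uses
no invariant manifolds, cone fields or distortion estimates along disks, and it
applies to every transitive singular-hyperbolic set in dimension $3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the Lorenz attractor \cite{Lo63} and in its geometric models \cite{GW79},
regular orbits accumulate on an equilibrium, and this rules out uniform
hyperbolicity. Morales, Pacifico and Pujals \cite{MPP04} identified the weaker
structure that remains, called \emph{singular-hyperbolicity}, and showed that
every robust attractor with singularities of a $3$-flow has it.

One of the basic facts about a proper uniformly hyperbolic attractor of a smooth
flow is that its volume is zero \cite{BR75}. Some regularity beyond $C^1$ is
needed for results of this kind, as Bowen's horseshoe \cite{Bo75} shows. Alves,
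Ara\'ujo, Pacifico and Pinheiro \cite{AAPP07} established the zero volume
property for singular-hyperbolic attractors of vector fields with H\"older
derivative.

Their proof has two parts. The first, shared with \cite{AP08}, finds a
strong-stable disk in any partially hyperbolic set of positive volume. It slices
the set by disks tangent to a cone field, controls the curvature and the
distortion of their iterates by means of \cite{ABV00}, runs a covering argument
and extracts a limit disk. The second part combines stable and unstable manifolds
with two results of \cite{MPP04}. Zhang and Zang \cite{ZZ19} extended the second
part to transitive sectional-hyperbolic sets of any dimension, quoting the first.
Another route to the first part, due to Xia \cite{Xi05} and P.~Zhang
\cite{Zh10}, relies on dynamically defined density bases and on the absolute
continuity of the stable lamination.

Here we prove the theorem without any of these tools. In dimension $3$ the stable
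bundle is a line, so the backward flow has a single fastest direction. As a
result $X_{-t}$ is nearly linear on a \emph{round} ball around $x$ whose radius is
a small multiple of $\|DX_{-t}(x)\|^{-1}$, and it stretches this ball along the
stable direction to a definite length. Ordinary density points then show that the
$\alpha$-limit set $S$ of a typical point is tangent to the stable direction.
Tangency is all that we need: it forces the distance to $S$ to decrease under the
backward flow, so that $S$ is repelling.

\subsection{Singular-hyperbolic sets and attractors}

Throughout, $M$ is a closed connected Riemannian $3$-manifold with volume $m$, and
$X$ is a vector field of class $C^{1+}$. This means that $DX$ is H\"older
continuous with some exponent $\theta\in(0,1]$. The flow of $X$ is $(X_t)$, and
$[X]$ is the flow direction.

We call a compact invariant set $\Lambda$ \emph{transitive} if it is the
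$\omega$-limit set or the $\alpha$-limit set of some point. An \emph{attractor} is
the $\omega$-limit set $\Lambda$ of a regular orbit such that
$\Lambda=\bigcap_{t\in\RR}X_t(U)$ for an open set $U$ with $X_t(U)\subset U$ for
$t>0$. A \emph{repeller} is an attractor of $-X$. Either one is \emph{proper} when
it differs from $M$.

\begin{definition}
A compact invariant set $\Lambda$ is \emph{partially hyperbolic} if there are a
continuous invariant splitting $T_\Lambda M=E\oplus F$ and constants $C,\lambda>0$
such that, for $x\in\Lambda$ and $t\ge0$,
\begin{equation}\label{e.ph}
\|DX_t\mid E_x\|\le Ce^{-\lambda t},\qquad
\|DX_t\mid E_x\|\cdot\|DX_{-t}\mid F_{X_t(x)}\|\le Ce^{-\lambda t}.
\end{equation}
The bundle $F$ is \emph{volume expanding} if in addition
\begin{equation}\label{e.vol}
|\det(DX_{-t}\mid F_x)|\le Ce^{-\lambda t}.
\end{equation}
The set $\Lambda$ is \emph{singular-hyperbolic} if its singularities are hyperbolic
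and \eqref{e.ph} and \eqref{e.vol} hold for one of the fields $X$, $-X$.
\end{definition}

A compact invariant set without singularities is \emph{uniformly hyperbolic} if
its tangent bundle has a continuous invariant splitting $E\oplus[X]\oplus G$, with
$E$ exponentially contracted in the future and $G$ in the past. The field is
\emph{Anosov} if $M$ is such a set. Since we allow the constant $C$, none of these
notions depends on the metric.

\subsection{Statement of the results}

The first statement is the main theorem of \cite{AAPP07}.

\begin{maintheorem}\label{t.A}
For a $C^{1+}$ vector field on a closed connected $3$-manifold, all proper
singular-hyperbolic attractors and repellers have zero volume.
\end{maintheorem}

We deduce it from the next one, which contains the dichotomy of
\cite[Theorem~C]{AAPP07} and corresponds to the $3$-dimensional case of
\cite{ZZ19}.

\begin{maintheorem}\label{t.B}
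Let $\Lambda$ be a transitive singular-hyperbolic set of a $C^{1+}$ vector field
$X$ on a closed connected $3$-manifold $M$. If $m(\Lambda)>0$, then $\Lambda=M$ and
$X$ is a transitive Anosov vector field.
\end{maintheorem}

Our argument depends on the stable bundle being a line, and we do not reprove the
higher-dimensional results of \cite{AAPP07,ZZ19}.

Several ideas are borrowed. The use of the limit set of a typical point, studied
through a countable family of open sets, follows Minkov and Okunev \cite{MO16}.
They showed that for a $C^2$ partially hyperbolic diffeomorphism almost every
$\omega$-limit set is a union of unstable leaves, and Theorem~\ref{t.tangent} below
is an infinitesimal counterpart of their result. Carrying a hole from a fixed scale
down to small round balls is classical in conformal dynamics; see e.g.\
\cite{PR98}. Lemma~\ref{l.linear} is a standard kind of variation of constants
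estimate. Lemmas~\ref{l.flow}, \ref{l.nosing} and \ref{l.hyp} are versions of known
facts \cite{MPP04,BM11}, proved here for completeness. The final reversal of time
is as in \cite{AAPP07,ZZ19}.

Section~\ref{s.typical} proves the tangency property of typical limit sets.
Section~\ref{s.anosov} shows that sets with this property are hyperbolic and
repelling, and derives Theorems~\ref{t.A} and~\ref{t.B}.

\section{Partial hyperbolicity and limit sets of typical points}
\label{s.typical}

We embed $M$ smoothly in some $\RR^N$ and use the induced metric, which does not
change the sets of zero volume. Points and tangent vectors can now be added, and
$|\cdot|$ and $\dist$ refer to the Euclidean norm. This section is devoted to the
following result.

\begin{theorem}\label{t.tangent}
Let $\Lambda$ be partially hyperbolic with $\dim E=1$. There is $K>0$ such that, for
$m$-almost every $x\in\Lambda$, the set $S=\alpha(x)$ satisfies
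\begin{equation}\label{e.star}\tag{$\star$}
\dist(z+v,S)\le K|v|^{1+\theta}\qquad\text{for all $z\in S$ and $v\in E_z$.}
\end{equation}
\end{theorem}

\subsection{Round balls and linear approximation}

Write $\phi_t=X_{-t}$ for the backward flow. Let $\pi_x\colon\RR^N\to T_xM$ be the
orthogonal projection and put $L_t(x)=D\phi_t(x)\circ\pi_x$, so that
$L_{s+t}(x)=L_s(\phi_t(x))L_t(x)$. For each $T>0$ we have
\begin{equation}\label{e.taylor}
\phi_t(y)-\phi_t(x)=L_t(x)(y-x)+O(|y-x|^{1+\theta}),
\end{equation}
uniformly in $x,y\in M$ and $t\in[0,T]$. Indeed, these maps $\phi_t$ are uniformly
$C^{1+\theta}$, and \eqref{e.taylor} is Taylor's formula for their composition with
the nearest point projection onto $M$.

For $x\in\Lambda$ let $a_t(x)=\|D\phi_t\mid E_x\|$. As $E$ is a line,
$a_{s+t}(x)=a_s(\phi_t(x))\,a_t(x)$, and \eqref{e.ph} reads
$a_t(x)\ge C^{-1}e^{\lambda t}$ and $\|D\phi_t\mid F_x\|\le Ce^{-\lambda t}a_t(x)$.
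The angle between $E$ and $F$ is bounded below, so after enlarging $C\ge1$ we have
\begin{equation}\label{e.a}
a_t(x)\ge C^{-1}e^{\lambda t}\quad\text{and}\quad\|L_t(x)\|\le Ca_t(x)
\qquad(x\in\Lambda,\ t\ge0).
\end{equation}
We also take $C$ to be a valid constant in \eqref{e.taylor} for $T=1$. The next
lemma says that \eqref{e.taylor} is uniform in time once $y-x$ is measured at the
scale $1/a_t(x)$.

\begin{lemma}\label{l.linear}
There is $K>0$ such that, for all $x\in\Lambda$, $y\in M$ and $t\ge1$,
\[
|\phi_t(y)-\phi_t(x)-L_t(x)(y-x)|\le K\big(a_t(x)\,|y-x|\big)^{1+\theta}.
\]
\end{lemma}

\begin{proof}
Assume $y\ne x$ and write $t=nh$, with $n$ an integer and $1/2\le h\le1$. For
$0\le k\le n$ set
\[
x_k=\phi_{kh}(x),\qquad w_k=\phi_{kh}(y)-x_k,\qquad\rho_k=a_{kh}(x)\,|y-x|.
\]
By \eqref{e.a} we have $\rho_k\le Ce^{-\lambda(j-k)/2}\rho_j$ whenever $k\le j$. By
\eqref{e.taylor} we have $w_{k+1}=L_h(x_k)w_k+r_k$ with
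$|r_k|\le C|w_k|^{1+\theta}$. Hence, for $1\le j\le n$,
\[
w_j-L_{jh}(x)w_0=\sum_{k=0}^{j-1}L_h(x_{j-1})\cdots L_h(x_{k+1})\,r_k,
\]
where the empty product is the identity. By \eqref{e.a}, the operator applied to
$r_k$ has norm at most $C\rho_j/\rho_{k+1}\le C^2\rho_j/\rho_k$. So, if
$|w_k|\le2C\rho_k$ for all $k<j$, then
\begin{equation}\label{e.step}
|w_j-L_{jh}(x)w_0|\le C^3(2C)^{1+\theta}\rho_j\sum_{k<j}\rho_k^\theta
\le K_0\,\rho_j^{1+\theta}.
\end{equation}
The last step sums a geometric series, and $K_0$ depends only on $C,\lambda,\theta$.

Fix $\delta>0$ with $K_0(C\delta)^\theta\le C$. If $\rho_n\le\delta$, then
$\rho_j\le C\delta$, and \eqref{e.step} gives
$|w_j|\le C\rho_j+K_0\rho_j^{1+\theta}\le2C\rho_j$. Since $|w_0|=\rho_0$, induction
yields \eqref{e.step} for every $j\le n$, and $j=n$ is the desired bound. If
$\rho_n>\delta$, the quantity to be estimated is at most $\diam M+C\rho_n$, which is
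at most $K\rho_n^{1+\theta}$ for a suitable constant $K\ge K_0$.
\end{proof}

\subsection{A limit set tangent to the stable direction}

We recall that if $x$ is a Lebesgue density point of a set $A\subset M$, then
\begin{equation}\label{e.density}
\dist(x+u,A)=o(|u|)\qquad\text{as $u\to0$ in $T_xM$.}
\end{equation}
To see this, note that $\exp_x(u)=x+u+O(|u|^2)$. For fixed $\varepsilon\in(0,1)$, the
ball in $M$ of radius $\varepsilon|u|$ around this point fills a definite fraction of
the ball of radius $2|u|$ around $x$. So it meets $A$ when $u$ is small.

\begin{proof}[Proof of Theorem~\ref{t.tangent}]
For an open ball $V\subset\RR^N$ with rational center and radius, and an integer
$n\ge1$, consider the closed set
\[
A(V,n)=\{y\in M:\phi_t(y)\notin V\text{ for all }t\ge n\}.
\]
There are countably many of these sets. By the Lebesgue density theorem, almost every
$x\in\Lambda$ is a density point of each of them that contains $x$. Fix such an $x$,
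let $S=\alpha(x)$, and take $K$ from Lemma~\ref{l.linear}.

Suppose that \eqref{e.star} fails for some $z\in S$ and $v\in E_z$; then $v\neq0$. The
closed ball of radius $K|v|^{1+\theta}$ around $z+v$ lies in a rational open ball $V$
whose closure misses $S$. Since $\dist(\phi_t(x),S)\to0$, the point $x$ belongs to
$A=A(V,n)$ for some $n$, and so it is a density point of $A$.

Choose $t_j\to\infty$ with $\phi_{t_j}(x)\to z$. As $E$ is continuous and invariant,
there are $u_j\in E_x$ with $L_{t_j}(x)u_j\to v$. Then $a_{t_j}(x)|u_j|\to|v|$, and in
particular $u_j\to0$. By \eqref{e.density} there are points $y_j\in A$ with
$a_{t_j}(x)\,|y_j-x-u_j|\to0$. In view of \eqref{e.a},
\[
L_{t_j}(x)(y_j-x)\to v\qquad\text{and}\qquad a_{t_j}(x)\,|y_j-x|\to|v|.
\]
Lemma~\ref{l.linear} now gives
\[
\limsup_{j\to\infty}|\phi_{t_j}(y_j)-(z+v)|\le K|v|^{1+\theta}.
\]
Thus $\phi_{t_j}(y_j)\in V$ for all large $j$, which contradicts $y_j\in A$.
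\end{proof}

\section{From positive volume to Anosov flows}
\label{s.anosov}

In this section $\Lambda$ is a singular-hyperbolic set of positive volume for which
\eqref{e.ph} and \eqref{e.vol} hold for the field $X$. We first locate the flow
direction and check that Theorem~\ref{t.tangent} applies.

\begin{lemma}\label{l.flow}
We have $X(x)\in F_x$ for all $x\in\Lambda$. Moreover $\dim E=1$ and $\dim F=2$.
\end{lemma}

\begin{proof}
The component $X^E$ of $X$ along $E$ is bounded and invariant under $DX_t$. So
$|X^E(x)|\le Ce^{-\lambda t}\max_\Lambda|X^E|$ for all $t\ge0$, and $X^E=0$.

If $\dim F\le1$, then \eqref{e.vol} gives $|X(x)|\le Ce^{-\lambda t}\max_\Lambda|X|$ for
all $t\ge0$. So $\Lambda$ consists of hyperbolic singularities and is finite. If
$\dim F=3$, then $m(\Lambda)=m(\phi_t(\Lambda))\le Ce^{-\lambda t}m(\Lambda)$ for all
$t\ge0$. Both cases contradict $m(\Lambda)>0$.
\end{proof}

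\subsection{Tangency and hyperbolic repelling sets}\label{s.rep}

Let $S\subset\Lambda$ be a nonempty compact invariant set satisfying \eqref{e.star}.

\begin{lemma}\label{l.nosing}
The set $S$ contains no singularity.
\end{lemma}

\begin{proof}
Suppose that $\sigma\in S$ is a singularity, and take $v\ne0$ in $E_\sigma$. This line
is invariant and contracted, so $DX(\sigma)v=cv$ with $c<0$. By \eqref{e.star} there are
points $z_s=\sigma+sv+o(s)$ in $S$, and then $X(z_s)/s\to cv$ as $s\to0$. But
$X(z_s)\in F_{z_s}$ and $F$ is continuous. Hence $cv\in F_\sigma$, which is impossible.
\end{proof}

It follows that $|X|$ is bounded below on $S$. For $z\in S$ and $u\in F_z$, the
parallelogram spanned by $L_t(z)u$ and $X(\phi_t(z))=L_t(z)X(z)$ has area at most
$Ce^{-\lambda t}|u|\,|X(z)|$, by \eqref{e.vol}. Dividing by the length of its base, we
find a constant $C_1$ with
\begin{equation}\label{e.height}
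\dist\big(L_t(z)u,\ \RR X(\phi_t(z))\big)\le C_1e^{-\lambda t}|u|
\qquad(z\in S,\ u\in F_z,\ t\ge0).
\end{equation}

\begin{lemma}\label{l.repel}
There are $C_2,T>0$ such that, for all $y\in M$ close enough to $S$ and all $t\ge0$,
\[
\dist(\phi_t(y),S)\le C_2\,2^{-t/T}\dist(y,S).
\]
\end{lemma}

\begin{proof}
Consider the invariant planes $P_z=E_z\oplus\RR X(z)$, for $z\in S$. We claim that
\begin{equation}\label{e.plane}
\dist(z+\xi,S)=O(|\xi|^{1+\theta})
\qquad\text{uniformly in $z\in S$ and $\xi\in P_z$, $|\xi|\le1$.}
\end{equation}
Write $\xi=v+\tau X(z)$ with $v\in E_z$, so that $|v|+|\tau|=O(|\xi|)$. By
\eqref{e.star} there is $z'\in S$ with $z'=z+v+O(|\xi|^{1+\theta})$. The point
$X_\tau(z')$ lies in $S$ and equals
$z'+\tau X(z')+O(\tau^2)=z+\xi+O(|\xi|^{1+\theta})$. This proves the claim.

Given $w\in\RR^N$, split $\pi_zw$ along $E_z\oplus F_z$. The image of the first
component under $L_t(z)$ lies in $P_{\phi_t(z)}$, and \eqref{e.height} applies to the
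second. So we can fix $T$ such that
\[
\dist\big(L_T(z)w,\ P_{\phi_T(z)}\big)\le|w|/4
\qquad\text{for all $z\in S$ and $w\in\RR^N$.}
\]
Now let $r=\dist(y,S)$ be small, and take $z\in S$ with $|y-z|=r$. Let $\xi$ be the
orthogonal projection of $L_T(z)(y-z)$ on $P_{\phi_T(z)}$. Then $|\xi|=O(r)$, and
\eqref{e.taylor} and \eqref{e.plane} give
\[
\dist(\phi_T(y),S)\le\dist(\phi_T(z)+\xi,S)+\frac r4+O(r^{1+\theta})
\le\frac r4+O(r^{1+\theta})\le\frac r2.
\]
The lemma follows by iteration, since the maps $\phi_s$ with $0\le s\le T$ preserve $S$
and are uniformly Lipschitz.
\end{proof}

\begin{lemma}\label{l.hyp}
The set $S$ is uniformly hyperbolic, with $F=[X]\oplus G$ over $S$.
\end{lemma}

\begin{proof}
For $z\in S$, $u\in F_z$ and an integer $n\ge0$, write
$L_n(z)u=\tau_n(u)X(\phi_n(z))+u_n$ with $u_n$ orthogonal to $X(\phi_n(z))$. By
\eqref{e.height} we have $|u_n|\le C_1e^{-\lambda n}|u|$. Applying $L_1(\phi_n(z))$ shows
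that $\tau_{n+1}(u)-\tau_n(u)=O(|u_n|)$. So $\tau_n$ converges to a continuous linear form
$\tau$ on $F$ over $S$, with $\tau(X)=1$ and $\tau_n(u)-\tau(u)=O(e^{-\lambda n}|u|)$.

Thus $G=\ker\tau$ is a continuous complement of $[X]$ in $F$, and
$|L_t(z)u|=O(e^{-\lambda t}|u|)$ for $u\in G_z$. It is invariant because
$G_z=\{u\in F_z:L_t(z)u\to0\text{ as }t\to+\infty\}$.
\end{proof}

\subsection{Transitive sets of positive volume}

\begin{proof}[Proof of Theorem~\ref{t.B}]
The statement is unchanged by time reversal, so we may assume that \eqref{e.ph} and
\eqref{e.vol} hold for $X$. Since $m(\Lambda)>0$, Lemma~\ref{l.flow} and
Theorem~\ref{t.tangent} provide a point $x\in\Lambda$ for which $S=\alpha(x)$ satisfies
\eqref{e.star}. The lemmas of Subsection~\ref{s.rep} apply to this set.

Take $z\in S$ and $q\in\Lambda$. By transitivity, some half-orbit comes arbitrarily close
to each of $z$ and $q$ at arbitrarily remote times, and hence visits their neighborhoods
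in both orders. So there are $y_j\to z$ and $t_j\ge0$ with $\phi_{t_j}(y_j)\to q$.
Lemma~\ref{l.repel} gives $\dist(\phi_{t_j}(y_j),S)\to0$, that is, $q\in S$. Therefore
$\Lambda=S$. In particular $\Lambda$ has no singularities, it is uniformly hyperbolic, and
\begin{equation}\label{e.back}
\dist(X_{-t}(y),\Lambda)\le C_2\,2^{-t/T}\dist(y,\Lambda)
\qquad\text{for $y$ near $\Lambda$ and $t\ge0$.}
\end{equation}

For $t\ge0$ the map $DX_t$ is uniformly bounded on $E\oplus[X]$ and contracts its area
exponentially, while $DX_{-t}$ contracts $G$ exponentially. So the splitting
$G\oplus(E\oplus[X])$ satisfies \eqref{e.ph} and \eqref{e.vol} for the field $-X$, and we
may repeat the argument for $-X$. This shows that $\dist(X_t(y),\Lambda)\to0$ as
$t\to+\infty$, for every $y$ near $\Lambda$. For such a point and large $t$, we apply
\eqref{e.back} to $X_t(y)$ and obtain
\[
\dist(y,\Lambda)\le C_2\dist(X_t(y),\Lambda)\to0.
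\]
Hence $\Lambda$ is open as well as closed, and so $\Lambda=M$. As $\Lambda$ is transitive
and uniformly hyperbolic, $X$ is a transitive Anosov vector field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.A}]
Attractors and repellers are transitive. By Theorem~\ref{t.B}, a singular-hyperbolic one
of positive volume equals $M$, and so is not proper.
\end{proof}

\end{document}
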